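# NON-FORWARD NLO BFKL KERNEL AS A ONE-DIMENSIONAL ELLIPTIC INTEGRAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-planar part of the non-forward BFKL kernel at next-to-leading order (NLO) has been known in momentum space as a two-dimensional integral. We reduce it to logarithms and a one-dimensional integral of elementary functions, for any colour state in the $t$-channel. The same is done for the "Abelian" quark contribution, and hence for the massless QED Pomeron. The remaining integral is defined on an elliptic curve. We prove that the non-forward Pomeron kernel, unlike the forward and the octet kernels, cannot be expressed through polylogarithms.

## 1 Introduction

The BFKL equation [1] governs high-energy amplitudes at any fixed momentum transfer and for any colour state of two Reggeized gluons. For forward scattering its NLO kernel is a combination of logarithms and dilogarithms [2]. Away from the forward direction the kernel is known much less explicitly.

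The difficulty lies in the non-planar diagrams. The quark contribution was found in Ref. [3] and the colour octet kernel, which is planar and dilogarithmic, in Ref. [4]. Fadin and Fiore [5] completed the kernel by calculating the "symmetric" part of two-gluon production. They obtained a lengthy two-dimensional integral over Feynman parameters and left its simplification open. The "Abelian" quark part, proportional to the QED Pomeron kernel [6], is also a two-dimensional integral.

Other forms of the symmetric part were considered in Ref. [7], but later progress came mainly in coordinate space. There the Möbius form of the singlet kernel was found [8, 9] and matched to the dipole kernel [10]. This form determines the complete kernel [11], which raised the hope of a simple expression in momentum space. Ref. [12] showed, however, that the standard and the quasi-conformal kernels differ only by logarithms and dilogarithms, so both contain the same two-dimensional integral. To our knowledge this integral has not been reduced since, nor has the class of functions to which it belongs been determined.

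Here we address both questions at $D=4$. We obtain the kernel as a one-dimensional integral of elementary functions, Eqs. (5.1)–(5.3), and prove that the last integration cannot be done in polylogarithms.

Complex transverse momenta and helicities were used for the two-gluon vertex in Ref. [13]. Our separation of the result into three terms imitates the supersymmetric decomposition of one-loop amplitudes [14]. The new step concerns the denominator cubic in the gluon momentum, which stopped the direct integration in Ref. [5]. It is associated with a two-sheeted map of the transverse plane, and the sum over the sheets removes the most complicated terms.

Section 2 states the results from which we start. In Section 3 the vertex is written in complex momenta. The symmetric contribution is calculated in Section 4, with the help of the integrals of Appendices A and B. Section 5 presents the kernel, including the quark part treated in Appendix C. Section 6 proves that the kernel is not polylogarithmic.

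## 2 The "octet" and "symmetric" parts of the kernel

As in Ref. [5], the transverse Reggeon momenta are $q_i$ and $q_i'=q_i-q$, with $i=1,2$. The produced gluons have momenta $k_1+k_2=k=q_1-q_2$ and longitudinal fractions $x_1=x$, $x_2=1-x$. A prime on a function of the momenta means the exchange $q_i\leftrightarrow q_i'$, $q\to-q$. We take $q_i$, $q_i'$ and $k$ non-zero.

Transverse vectors are identified with complex numbers, $p=p_x+ip_y$. Thus $pp'$ and $p^2$ are complex products, whereas $p\cdot p'={\rm Re}(p\bar p')$.

In gluodynamics the "real" part of the kernel for the representation ${\cal R}$ is [5]

$$
{\cal K}^{({\cal R})}_r=2c_{\cal R}\,{\cal K}^{(8)}_r+c_{\cal R}\Big(c_{\cal R}-\frac12\Big){\cal K}^{(s)}_{GG}. \tag{2.1}
$$

Here $c_{\cal R}$ is the colour coefficient of the Born kernel, with $c_1=1$ and $c_8=1/2$. The octet kernel is given explicitly in Ref. [4] and in Eq. (24) of Ref. [9].

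The symmetric part is finite and can be calculated at $D=4$. According to Section 3 of Ref. [5], or Eqs. (36)–(39) of Ref. [9],

$$
{\cal K}^{(s)}_{GG}=\frac{\alpha_s^2N_c^2}{2\pi^3}\int\frac{d^2k_1}{\pi}\,\langle b^{ij}b'^{\,ij}\rangle , \tag{2.2}
$$

$$
\langle f\rangle=\int_0^1dx\left[\frac{f(x)-f(0)}{x}+\frac{f(x)-f(1)}{1-x}\right]+\big(f(0)-f(1)\big)\ln\frac{|k_2|}{|k_1|}. \tag{2.3}
$$

The tensor $b=b_0+b_1+b_2$ is that of Eq. (4.1) of Ref. [5]. In Euclidean components

$$
b_0^{ij}=-\frac{|q_1|^2k_1^ik_2^j}{|k_1k_2|^2},
$$

$$
b_1^{ij}=\frac1{\sigma_1}\left[\frac{x_1x_2}{2}\delta^{ij}\big(|q_1|^2-2q_1\cdot k_1\big)+x_2k_1^iq_1^j-x_1q_1^iu^j+x_1\frac{|q_1|^2}{|k_1|^2}k_1^iu^j\right], \tag{2.4}
$$

where

$$
u=q_1-k_1,\quad v=q_1-k_2,\quad \sigma_1=x_1|u|^2+x_2|k_1|^2,\quad \sigma_2=x_2|v|^2+x_1|k_2|^2 . \tag{2.5}
$$

The tensor $b_2^{ij}$ follows from $b_1^{ji}$ by the gluon exchange $(k_1,x_1)\leftrightarrow(k_2,x_2)$.

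Separate terms below diverge at large $k_1$. We therefore write $\int_k$ for the integral with the measure $d^2k_1/\pi$ over the disc $|k_1-k/2|<\Lambda$, with $\Lambda\to\infty$. This disc is invariant under the gluon exchange. We put $l_1=\ln(|q_1|^2/\Lambda^2)$ and define $l_{1'},l_2,l_{2'},l_k,l_q$ in the same way. The differences $l_{ij}=l_i-l_j$ do not depend on $\Lambda$.

## 3 The two-gluon vertex in complex momenta

Contract each index of $b^{ij}$ with $(1,\pm i)$. Since $\sigma_1=|k_1|^2-2x_1\,q_1\cdot k_1+x_1|q_1|^2$, Eq. (2.4) gives

$$
b_1^{++}=\frac{q_1}{\bar k_1},\qquad b_1^{+-}=\frac{\bar q_1}{\bar k_1}-x_1+\frac{x_1k_1\bar u^2}{\bar k_1\sigma_1}. \tag{3.1}
$$

Adding $b_0$ and $b_2$ we find

$$
b^{++}=-\frac{q_1\bar q_2}{\bar k_1\bar k_2},\qquad
B\equiv b^{+-}=-\frac{\bar uv}{\bar k_1k_2}+\frac{k_1\bar u}{\bar k_1u}\,f_1+\frac{\bar k_2v}{k_2\bar v}\,f_2 , \tag{3.2}
$$

with $f_1=x_1|u|^2/\sigma_1$ and $f_2=x_2|v|^2/\sigma_2$.

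The convolution is $b^{ij}b'^{\,ij}=\frac12{\rm Re}\,(b^{++}\overline{b'^{++}}+B\bar B')$. Its first term does not depend on $x$ and drops out of Eq. (2.3). Therefore

$$
{\cal K}^{(s)}_{GG}=\frac{\alpha_s^2N_c^2}{4\pi^3}\,\Phi,\qquad \Phi={\rm Re}\int_k\langle B\bar B'\rangle . \tag{3.3}
$$

We introduce

$$
\rho=\frac{uv'}{k_1k_2},\qquad \rho_0=\frac{u'}{u},\qquad L(\rho)=\frac{\ln|\rho|^2}{|\rho|^2-1},\qquad h(\rho)=L(\rho)+\ln|\rho| . \tag{3.4}
$$

The integrals over $x$ are elementary:

$$
\int_0^1\frac{dx}{\sigma_1\sigma_2'}=\frac{L(\rho)}{|k_1k_2|^2},\qquad \langle f_1\rangle=\ln\frac{|u|^2}{|k_1k_2|}, \tag{3.5}
$$

$$
\langle f_1f_1'\rangle=\frac12\langle f_1+f_1'\rangle-h(\rho_0),\qquad
\langle f_1f_2'\rangle=|\rho|^2L(\rho)=\frac12\langle f_1+f_2'\rangle+h(\rho). \tag{3.6}
$$

The gluon exchange turns $B$ into $\bar B$, so the terms of $B\bar B'$ pair up. We obtain

$$
\Phi=2{\rm Re}\left\{\int_k\Big[\rho^2L(\rho)-\frac{\rho_0}{\bar\rho_0}h(\rho_0)\Big]+Y+Y'+Y_0\right\}, \tag{3.7}
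$$

$$
Y=\int_k\rho_0\,\bar\rho\,\ln\frac{|k_1k_2|}{|u|^2},\qquad Y_0=\int_k\frac{\rho_0}{\bar\rho_0}\ln\frac{|uu'|}{|k_1k_2|}. \tag{3.8}
$$

The cubic denominator $|uv'|^2-|k_1k_2|^2$ now occurs only in the first term of Eq. (3.7), which is a function of $\rho$ alone.

## 4 The "symmetric" contribution to the kernel

Let

$$
\mu=\frac{q_1q_2'+q_2q_1'}2,\qquad \nu=\frac{q_1q_2+q_1'q_2'}2=\mu+\frac{q^2}2,\qquad \gamma=\frac{2\mu}{k}. \tag{4.1}
$$

Then

$$
s\equiv\rho-1=\frac{\ell}{k_1k_2}=\frac{q_1q_2'}{k\,k_1}+\frac{q_2q_1'}{k\,k_2},\qquad \ell=q_1q_2'+qk_1=\mu+\frac q2(k_1-k_2). \tag{4.2}
$$

From $\rho+\bar\rho=1+|\rho|^2-|s|^2$ it follows that

$$
(\rho^2+\bar\rho^2)L=2h-4|s|^2L+|s|^4L+(1+s+\bar s-|s|^2)\ln|\rho|^2 . \tag{4.3}
$$

Accordingly we write $\Phi=2{\cal S}-4{\cal C}+{\cal W}$, where

$$
{\cal S}=\int_k\big[h(\rho)-h(\rho_0)\big],\qquad {\cal C}=\int_k\big[|s|^2L(\rho)-|\rho_0-1|^2L(\rho_0)\big], \tag{4.4}
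$$

$$
{\cal W}=\int_k\Big[|s|^4L(\rho)+(1+s+\bar s-|s|^2)\ln|\rho|^2\Big]+2{\rm Re}(Y+Y'+Y_0)+2|q|^2\big(l_q-1-\zeta(2)\big). \tag{4.5}
$$

The last term of Eq. (4.5) is the combination $2I_1-4I_2-2I_3$ of the planar integrals of Appendix B.

### 4.1 Calculation of ${\cal W}$

The integral in Eq. (4.5) converges at $k_1=0$ and $k_2=0$, but its separate terms do not. We cut them off by the condition $|\rho|^2<M$, with $M\to\infty$.

Let $\partial$ be the complex derivative with respect to $k_1$ at fixed $k$. Differentiation of Eq. (4.2) gives the identity

$$
s^2=\frac q2\,\partial\rho+\frac{\mu s-q^2/2}{k_1k_2}. \tag{4.6}
$$

The two terms of Eq. (4.6) do not interfere in $\int_k|s|^4L$. To see this, take $\rho$ as the integration variable. To each $\rho$ there correspond the two roots $k_1$ of the quadratic polynomial $uv'-\rho\,k_1k_2$. The interference term is proportional to

$$
\int d^2\rho\;L(\rho)\Big(\mu s-\frac{q^2}{2}\Big)\sum_{\rm roots}\frac1{k_1k_2\,\partial\rho}.
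$$

The quantity $k_1k_2\,\partial\rho$ is the derivative of the quadratic polynomial at its root. It takes opposite values at the two roots, so the sum vanishes.

In the same variable, the square of the first term of Eq. (4.6) gives

$$
\frac{|q|^2}{2}\int_0^M\frac{dy\,\ln y}{y-1}=|q|^2\Big(\frac14\ln^2M+\zeta(2)\Big). \tag{4.7}
$$

For the second term we use

$$
\Big|\mu s-\frac{q^2}2\Big|^2=\frac{|q|^4}{4}-2{\rm Re}(\mu\bar\nu s)+|\mu|^2\big(|\rho|^2-1\big). \tag{4.8}
$$

The last term here cancels the denominator of $L$.

All integrals without this denominator are given by Eqs. (A.6)–(A.9). In their sum with Eq. (4.7) and the last term of Eq. (4.5), the cut-offs, the dilogarithms, the single logarithms and the rational terms cancel. What remains is

$$
{\cal W}={\cal L}+\int_0^1dx\int_k\frac{|q|^4/4-2{\rm Re}(\mu\bar\nu s)}{\sigma_1\sigma_2'}, \tag{4.9}
$$

where we have used Eq. (3.5), and

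$$
{\cal L}=\frac{q\cdot\gamma}{4}\big(l_{12'}^2-l_{21'}^2\big)+|q|^2\left[\frac{l_{1q}l_{1'q}+l_{2q}l_{2'q}}2-\frac{l_{12}^2+l_{1'2'}^2+l_{11'}l_{22'}}4-\zeta(2)\right]. \tag{4.10}
$$

We now integrate over $k_1$ at fixed $x$. We use the notation

$$
a=|q_1|^2,\quad a'=|q_1'|^2,\quad X=x_1-x_2,\quad P=x_1q_2+x_2q_2',
$$

$$
E=\frac{|P|^2}{x_1x_2},\qquad H=E+a+a',\qquad \Delta=H^2-4aa' . \tag{4.11}
$$

The denominators are $\sigma_1=|k_1-c_1|^2+x_1x_2a$ and $\sigma_2'=|k_1-c_2|^2+x_1x_2a'$, with centres $c_1=x_1q_1$ and $c_2=c_1-P$. With Feynman parameters $w_1=w$ and $w_2=1-w$,

$$
\frac1{\sigma_1\sigma_2'}=\int_0^1\frac{dw}{(|k_1-r|^2+x_1x_2Q)^2},\qquad r=x_1q_1-w_2P,\qquad Q=w_1a+w_2a'+w_1w_2E . \tag{4.12}
$$

Under $\int_k$, the numerator $1$ gives $1/(x_1x_2Q)$ and the numerator $|k_1-r|^2$ gives $-1-\ln(x_1x_2Q/\Lambda^2)$.

The required integrals over $w$ are

$$
Z=\int_0^1\frac{dw}{Q}=\frac1{\sqrt\Delta}\ln\frac{H+\sqrt\Delta}{H-\sqrt\Delta},\qquad
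Z_-=\int_0^1dw\,\frac{w_1-w_2}{Q}=\frac{(a-a')Z-l_{11'}}{E},
$$

$$
Z_+=\int_0^1dw\,\frac{w_1w_2}{Q}=\frac{2-(a+a')Z-(a-a')Z_-}{2E}, \tag{4.13}
$$

$$
\int_0^1dw\Big(1+\ln\frac{Q}{\Lambda^2}\Big)=\frac{l_1+l_{1'}+HZ}{2}-EZ_+ . \tag{4.14}
$$

The last three follow by integrating $\partial_w\ln Q$, $Q/Q$ and $\partial_w[(w_1-w_2)\ln Q]$.

It remains to treat the poles of $s$. Put $n=q_1+q_2'$ and $\Omega=x_2q_2'\bar n-x_1k\bar q_2$. Then

$$
c_1\sigma_2'-c_2\sigma_1=x_1q_1\Omega+k_1\big[c_1(\bar k_1-\bar c_2)-c_2(\bar k_1-\bar c_1)\big]. \tag{4.15}
$$

We divide this by $k_1\sigma_1\sigma_2'$ and integrate. On the left we use

$$
\int_k\frac{c}{k_1(|k_1-c|^2+m^2)}=\ln\Big(1+\frac{|c|^2}{m^2}\Big).
$$

On the right we use Eq. (4.12), noting that the square bracket equals $\bar Pr$ at $k_1=r$. The result is

$$
N(x)\equiv\frac{q_1q_2'}{k}\int_k\frac{1}{k_1\sigma_1\sigma_2'}
=\frac{q_2'}{k\,x_1\Omega}\left[\ln\frac{x_1|q_1q_1'|}{x_1|k|^2+x_2|q_2'|^2}+\Big(\frac H2-q_1\bar n-\frac{x_1}{x_2}q_1\bar q_2\Big)Z\right]. \tag{4.16}
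$$

After the gluon exchange the pole at $k_2=0$ gives $N'(x)$, that is, Eq. (4.16) with $q_i\leftrightarrow q_i'$ everywhere, including $H$ and $Z$. Thus

$$
{\cal W}={\cal L}+\int_0^1dx\,W(x),\qquad W(x)=\frac{|q|^4Z}{4x_1x_2}-2{\rm Re}\big[\mu\bar\nu\,(N(x)+N'(x))\big]. \tag{4.17}
$$

### 4.2 Calculation of ${\cal C}$

By Eqs. (3.5) and (4.2), $|s|^2L=\int_0^1dx\,|\ell|^2/(\sigma_1\sigma_2')$. We have

$$
\ell=(w_1q_1+w_2q_1')P+q(k_1-r),\qquad |w_1q_1+w_2q_1'|^2=Q-w_1w_2(E+|q|^2).
$$

Eqs. (4.12)–(4.14) then give

$$
\int_k\frac{|\ell|^2}{\sigma_1\sigma_2'}=E(1-EZ_+)-|q|^2\Big(\frac{HZ+l_1+l_{1'}}{2}+\ln x_1x_2\Big).
$$

We insert Eq. (4.13), integrate the explicit logarithms over $x$ and subtract $I_2$. This yields

$$
{\cal C}=-{\cal B}+\int_0^1dx\,C(x),\qquad C(x)=\big[(q_1\cdot q_1')H-2aa'\big]Z , \tag{4.18}
$$

$$
{\cal B}=(q\cdot q_1)\,l_{1q}-(q\cdot q_1')\,l_{1'q}. \tag{4.19}
$$

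### 4.3 Calculation of ${\cal S}$

Let $\lambda_i=2q_1\cdot k_i-a$, so that $|k_i|^2=\sigma_i+x_i\lambda_i$. Then

$$
h(\rho)=\ln|\rho|+\int_0^1dx\Big(1+\frac{x_1\lambda_1}{\sigma_1}\Big)\Big(1+\frac{x_2\lambda_2'}{\sigma_2'}\Big).
$$

From Eq. (A.1) we get

$$
\int_k\ln|\rho|=\frac{q_1\cdot q_2+q_1'\cdot q_2'}2,\qquad
\int_k\frac{\lambda_1}{\sigma_1}=-Xa\,(l_1+\ln x_1x_2)-q_1\cdot(2x_1q_1-k).
$$

Hence the terms with at most one denominator contribute to $\int_kh(\rho)$ the amount

$$
\Lambda^2+a\Big(\frac5{18}-\frac{l_1}6\Big)+a'\Big(\frac5{18}-\frac{l_{1'}}6\Big).
$$

The term with two denominators contributes

$$
\int_0^1\!dx\int_0^1\!dw\left[-\frac{(Xa-2w_2P\cdot q_1)(Xa'+2w_1P\cdot q_1')}{Q}+2x_1x_2\,(q_1\cdot q_1')\Big(1+\ln\frac{x_1x_2Q}{\Lambda^2}\Big)\right].
$$

We use Eqs. (4.13) and (4.14), together with $\int_0^1dx\,x_1x_2\ln x_1x_2=-5/18$, and subtract $I_1$. The result is

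$$
{\cal S}=-\frac{\cal B}6+\int_0^1dx\,S(x),
$$

$$
\begin{aligned}
S(x)={}&\big[x_1x_2(q_1\cdot q_1')H-X^2aa'\big]Z+X\big[a'(P\cdot q_1)(Z-Z_-)-a(P\cdot q_1')(Z+Z_-)\big]\\
&+\big[4(P\cdot q_1)(P\cdot q_1')-2|P|^2(q_1\cdot q_1')\big]Z_+ .
\end{aligned}\tag{4.20}
$$

## 5 Non-forward kernel

Collecting the three pieces, we arrive at

$$
\boxed{\;{\cal K}^{(s)}_{GG}=\frac{\alpha_s^2N_c^2}{4\pi^3}\left\{\frac{11}{3}{\cal B}+{\cal L}+\int_0^1dx\,\big[2S(x)-4C(x)+W(x)\big]\right\}.\;} \tag{5.1}
$$

The logarithmic terms ${\cal L}$ and ${\cal B}$ are given by Eqs. (4.10) and (4.19), and the elementary functions $W$, $C$ and $S$ by Eqs. (4.17), (4.18) and (4.20). Together with Eq. (2.1), this determines the gluon part of the kernel for every colour representation.

The Abelian contribution of $n_f$ massless quarks to the singlet kernel involves no new functions. Appendix C gives

$$
{\cal K}^{a}_Q=\frac{\alpha_s^2n_f}{8\pi^3N_c}\left\{\frac23{\cal B}+\int_0^1dx\,\big[2S(x)-C(x)\big]\right\}. \tag{5.2}
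$$

The real part of the Pomeron kernel of QCD is therefore

$$
{\cal K}^{(1)}_r=2{\cal K}^{(8)}_r+{\cal K}^{na}_Q+\frac{\alpha_s^2N_c^2}{8\pi^3}\Big[2{\cal S}-4{\cal C}+{\cal W}+\frac{n_f}{N_c^3}(2{\cal S}-{\cal C})\Big], \tag{5.3}
$$

where ${\cal K}^{(8)}_r$ is the octet kernel of gluodynamics and ${\cal K}^{na}_Q$ is the elementary "non-Abelian" quark part of Ref. [3].

The integrands are finite for $0<x<1$. The poles at $E=0$ and $\Omega=0$ are spurious, as the integrals defining $Z_\pm$ and $N$ show. At the end points the integrands grow at most logarithmically.

Gauge invariance requires the kernel to vanish at $q_1\to0$. This property was not used above and provides a check. For ${\cal S}$ and ${\cal C}$ it is evident from Eqs. (4.18)–(4.20). For ${\cal W}$, note that $\gamma\to q$ and that the two terms of Eq. (4.6) acquire equal moduli, both for $k_1\sim q_1$ and elsewhere. By Eqs. (4.7), (4.8), (A.3) and (A.5), the integral in Eq. (4.9) then tends to

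$$
|q|^2\Big[\zeta(2)+\frac14\,l_{2'2}\,(l_{12}+l_{q2})\Big].
$$

This is exactly the limit of $-{\cal L}$.

The only square root in the integrand, apart from its image under $x\leftrightarrow1-x$ in $N'$, is that of the quartic polynomial

$$
(x_1x_2)^2\Delta=\Big[|P|^2+x_1x_2(|q_1|+|q_1'|)^2\Big]\Big[|P|^2+x_1x_2(|q_1|-|q_1'|)^2\Big]. \tag{5.4}
$$

Thus Eq. (5.1) consists of logarithms integrated against differentials on an elliptic curve. These are elliptic polylogarithms of the kind studied in Ref. [15]. At $q=0$ the second factor in Eq. (5.4) is constant and the curve becomes rational, which explains why the forward kernel contains only dilogarithms.

## 6 Irreducibility to polylogarithms

An elliptic curve in the integrand does not by itself exclude cancellations in the integral. We now exclude them.

A function of one variable is called *Liouvillian* if it can be built from rational functions by finitely many algebraic operations, exponentiations and indefinite integrations. Any algebraic combination of logarithms and multiple polylogarithms with algebraic arguments is Liouvillian. The class is closed under differentiation and analytic continuation.

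We use one classical fact [16]: if the solutions of a Fuchsian equation are Liouvillian, its monodromy group has a solvable subgroup of finite index. The monodromy group of Legendre's equation contains a free group of rank two, and a second solution of this equation follows from the first by quadrature. Hence the complete elliptic integral ${\bf K}(m)$ is not Liouvillian.

Consider the physical momenta

$$
q=1,\qquad q_1=\frac{1+i\sqrt\xi}{2},\qquad q_2=\frac{1-i/\sqrt\xi}{2},\qquad \xi>0 . \tag{6.1}
$$

We shall prove that *on this family ${\cal K}^{(s)}_{GG}$ is not a Liouvillian function of $\xi$.*

For these momenta $\mu=0$, $a=a'=(1+\xi)/4$, $Z_-=0$ and $Z_+=(1-aZ)/E$. Moreover,

$$
E=\frac{X^2+1/\xi}{1-X^2},\qquad E+4a=\frac{\delta-\xi X^2}{1-X^2},\qquad \delta=1+\xi+\frac1\xi . \tag{6.2}
$$

Up to elementary functions of $\xi$, $\Phi$ equals $J(\xi)=\int_0^1dX\,g(X)Z$, where

$$
g(X)=-\frac{7+X^2}{2}\Big(a-\frac12\Big)(E+2a)+(8-2X^2)a^2+aX^2+\frac1{1-X^2}+\frac{a^2(X^2-1/\xi)}{E}. \tag{6.3}
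$$

In particular, $g(0)=1+\frac78(\xi+1/\xi)$.

We continue $J$ from $\xi=1$ along the arc $\xi=e^{i\varphi}$, $0\le\varphi<2\pi/3$. On this arc

$$
{\rm Re}\,\frac{Q}{w_1w_2}=\frac{1+\cos\varphi}{4}\Big(\frac1{w_1w_2}+\frac1{x_1x_2}\Big)-1\ \ge\ \delta>0 ,
$$

so the integral representation remains valid. At the end point $\xi_0=e^{2\pi i/3}$ the function $\delta$ has a simple zero, and $Q$ vanishes only at $x=w=1/2$.

Near that point,

$$
Z=\pm\frac{2\pi}{\sqrt{-\Delta}}+\text{holomorphic},\qquad -\Delta=\frac{(1+\xi X^2)(X^2-\delta/\xi)}{(1-X^2)^2}.
$$

For any holomorphic $f$ and a fixed small $X_0$, expansion of $f$ in powers shows that

$$
\int_0^{X_0}\frac{f(X^2)\,dX}{\sqrt{X^2-\varepsilon}}=-\frac{\ln\varepsilon}{\pi}\int_0^{\pi/2}f(\varepsilon\sin^2\psi)\,d\psi+\text{holomorphic in }\varepsilon .
$$

Therefore, near $\xi_0$, we have $J=\mp2p(\xi)\ln\delta+\text{holomorphic}$, with

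$$
p(\xi)=\int_0^{\pi/2}\frac{(1-X^2)\,g(X)\,d\psi}{\sqrt{1+\delta\sin^2\psi}},\qquad X^2=\frac\delta\xi\sin^2\psi . \tag{6.4}
$$

By Eqs. (6.2) and (6.3), the numerator in Eq. (6.4) is a polynomial in $\sin^2\psi$ plus a multiple of $(1+\delta\sin^2\psi)^{-1}$. Legendre's reduction then gives

$$
p(\xi)=r_1(\xi)\,{\bf K}(-\delta)+r_2(\xi)\,{\bf E}(-\delta), \tag{6.5}
$$

where ${\bf E}(m)$ is the complete integral of the second kind and $r_{1,2}$ are rational. They are not both zero, because $g(0)=1/8$ at $\xi_0$, so that $p(\xi_0)=\pi/16$.

Suppose that $J$ were Liouvillian. Then so would be $p$, which is proportional to the difference of two branches of $J$. Since ${\bf E}=(1-m)({\bf K}+2m\,d{\bf K}/dm)$, Eq. (6.5) would be a linear equation of order at most one for ${\bf K}$, with Liouvillian coefficients. Hence ${\bf K}$ would be Liouvillian, which is false. This completes the proof.

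The other terms in Eq. (2.1) are dilogarithmic. The conclusion thus holds for the gluon kernel in every representation with $c_{\cal R}\neq0,\,1/2$.

For the combination $2{\cal S}-{\cal C}$, the analogue of $g$ has the same structure and equals $(\xi+1/\xi)/8$ at $X=0$. Including quarks in the singlet kernel therefore multiplies $p(\xi_0)$ by $1-n_f/N_c^3$, and the proof goes through whenever $n_f\ne N_c^3$.

Consequently, no finite expression in algebraic functions and multiple polylogarithms of algebraic arguments represents the NLO Pomeron kernel of QCD on a domain containing an arc of the family (6.1). The same holds for the quasi-conformal kernel, which differs from the standard one by logarithms and dilogarithms (Eq. (33) of Ref. [12]).

## Appendix A

Put $z=k_1-k/2$ and $z_{ij}=z_i-z_j$, and measure dimensionful arguments of logarithms in units of $\Lambda^2$. The basic integrals are

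$$
\int_k\ln|z-z_1|^2=|z_1|^2-\Lambda^2,\qquad \int_k\frac1{z-z_1}=-\bar z_1, \tag{A.1}
$$

$$
\int_k\frac{\ln|z-z_2|^2}{z-z_1}=\bar z_{12}\big(1-\ln|z_{12}|^2\big),\qquad \int_k\frac1{(z-z_1)(\bar z-\bar z_2)}=-\ln|z_{12}|^2, \tag{A.2}
$$

$$
\int_k\frac{\ln|z-z_3|^2}{(z-z_1)(\bar z-\bar z_2)}=-\frac12\ln^2|z_{12}|^2+\frac12\ln|y|^2\ln|1-y|^2-2i{\cal D}(y),\qquad y=\frac{z_{31}}{z_{21}} . \tag{A.3}
$$

Here ${\cal D}(y)={\rm Im}\,{\rm Li}_2(y)+\ln|y|\arg(1-y)$ is the Bloch–Wigner function, which obeys ${\cal D}(1/y)={\cal D}(1-y)=-{\cal D}(y)$.

Eqs. (A.1) and (A.2) follow from Stokes' theorem. The two sides of Eq. (A.3) agree at $z_3=z_1$, and by Eq. (A.2) they have the same derivatives in $z_3$ and $\bar z_3$.

All our integrands reduce to these forms by Eq. (4.2) and the relations

$$
\rho_0=1-\frac qu,\qquad \frac1{\bar\rho_0}=1+\frac{\bar q}{\bar u'},\qquad s=\frac{\gamma-q}{2k_1}+\frac{\gamma+q}{2k_2},\qquad \frac{\mu}{k_1k_2}=\frac{\gamma}{2k_1}+\frac{\gamma}{2k_2}. \tag{A.4}
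$$

The only exception is the case of coinciding poles. Near $k_1=0$ the cut-off means $|k_1|^2>|q_1q_2'/k|^2/M$, and similarly near $k_2=0$. Angular averaging of each logarithm gives

$$
\int_k\frac{\ln|\rho|^2}{|k_1|^2}=\frac12\ln^2M-l_{1k}l_{2'k},\qquad \int_k\frac{\ln|\rho|^2}{|k_2|^2}=\frac12\ln^2M-l_{2k}l_{1'k}. \tag{A.5}
$$

We abbreviate

$$
U=q_1\cdot q_2,\qquad V_\gamma=\gamma\cdot(q_1l_1-q_2l_2-kl_k),\qquad V_q=q\cdot(q_1l_1+q_2l_2),\qquad T=2\,{\rm Im}(q\bar\gamma)\,{\cal D}(q_2/q_1),
$$

and recall that a prime reverses the sign of $q$ and leaves $\gamma$ unchanged. Term-by-term integration gives

$$
\int_k(1+s+\bar s)\ln|\rho|^2=2|q|^2+(U+V_\gamma-V_q)+(U+V_\gamma-V_q)', \tag{A.6}
$$

$$
2{\rm Re}\,Y=-2U-V_\gamma+T+\frac{q\cdot\gamma}4\big(l_{1k}^2-l_{2k}^2\big)-\frac{|q|^2}4l_{12}^2, \tag{A.7}
$$

$$
2{\rm Re}\,Y_0=(U+V_q)+(U+V_q)'-2|q|^2l_q+\frac{|q|^2}2\big(l_{1q}l_{1'q}+l_{2q}l_{2'q}\big), \tag{A.8}
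$$

$$
\int_k\Big(\frac{|\mu|^2}{|k_1k_2|^2}-|s|^2\Big)\ln|\rho|^2=-T-T'-\frac{|q|^2}4\big(\ln^2M+l_{11'}l_{22'}\big)-\frac{q\cdot\gamma}2\big(l_{1k}l_{2'k}-l_{2k}l_{1'k}\big). \tag{A.9}
$$

The sum of Eqs. (A.6)–(A.9), $2{\rm Re}\,Y'$ and Eq. (4.7) is ${\cal L}-2|q|^2(l_q-1-\zeta(2))$. This gives Eq. (4.9).

## Appendix B

The planar integrals are

$$
I_1=\int_kh(\rho_0)=\Lambda^2+|q|^2\Big(\frac5{18}-\frac{l_q}6\Big),\qquad I_2=\int_k|\rho_0-1|^2L(\rho_0)=|q|^2(2-l_q),
$$

$$
I_3={\rm Re}\int_k\frac{\rho_0}{\bar\rho_0}h(\rho_0)=\Lambda^2+|q|^2\Big(\zeta(2)-\frac{49}{18}+\frac56l_q\Big). \tag{B.1}
$$

To obtain them, put $\rho_0=e^{\tau+i\theta}$. Then

$$
d^2k_1=\frac{|q|^2d\tau\,d\theta}{4(\cosh\tau-\cos\theta)^2},\qquad h=\tau\coth\tau,\qquad |\rho_0-1|^2L=\frac{2\tau(\cosh\tau-\cos\theta)}{\sinh\tau}.
$$

In $I_1$ and $I_3$ we separate the constant $1$, which gives $\Lambda^2$. The remaining divergences are logarithmic, so the cut-off can be written as $\tau^2+\theta^2>\eta^2$, with $\eta=|q|/\Lambda$.

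In the region $|\tau|>\eta$ we use

$$
\int_0^{2\pi}\frac{d\theta\,\cos j\theta}{(\cosh\tau-\cos\theta)^2}=\frac{2\pi e^{-j|\tau|}(j+\coth|\tau|)}{\sinh^2\tau}.
$$

With $y=\coth\tau$, the coefficients of $|q|^2$ from this region are, respectively,

$$
\int_1^{\coth\eta}dy\,y(y\tau-1)=\frac49-\frac13\ln2\eta,\qquad 2\int_\eta^\infty\frac{\tau\,d\tau}{\sinh^2\tau}=2-2\ln2\eta,
$$

$$
\int_1^{\coth\eta}dy\Big[\Big(y^2-2+\frac2{y+1}\Big)\tau-y\Big]=\zeta(2)-\frac{14}9+\frac53\ln2\eta .
$$

In the rest of the domain only small $\tau$ and $\theta$ contribute. An integrand behaving there as $g_0(\tau^2+\theta^2)+g_2(\tau^2-\theta^2)$ adds $2g_0\ln2-g_2$. The pairs $(g_0,g_2)$ are $(\frac16,\frac16)$, $(1,0)$ and $(-\frac56,\frac76)$, which leads to Eq. (B.1).

## Appendix C

The Abelian quark contribution is given by Eqs. (11) and (12) of Ref. [8]. We translate them into our notation and make the exchange $(k_1,x_1)\leftrightarrow(k_2,x_2)$ in the $|q|^2$ term with the denominator $\sigma_1'\sigma_2$. They then read

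$$
{\cal K}^a_Q=-\frac{\alpha_s^2n_f}{8\pi^3N_c}\int_0^1dx\int_kF_Q,
$$

$$
F_Q=-x_1x_2\Big(\frac{\lambda_1}{\sigma_1}+\frac{\lambda_2}{\sigma_2}\Big)\Big(\frac{\lambda_1'}{\sigma_1'}+\frac{\lambda_2'}{\sigma_2'}\Big)-\frac{x_1|q|^2(\lambda_1+\lambda_1')}{2\sigma_1\sigma_1'}+\frac{\frac12|q|^2(x_1\lambda_1+x_2\lambda_2'-|k|^2)+|q_1q_2'|^2+k_1\cdot A}{\sigma_1\sigma_2'}, \tag{C.1}
$$

where $A=2(q_1\cdot q_2)q_1'-2(q_1'\cdot q_2')q_1+(a'-a)k$.

In complex form $A=|q|^2k+2\bar q\,q_1q_2'$. Using also $x_i\lambda_i=|k_i|^2-\sigma_i$, we find

$$
F_Q=-\frac{(1-f_1-f_2)(1-f_1'-f_2')}{x_1x_2}+\left[\frac{|\ell|^2}{\sigma_1\sigma_2'}-\frac{|qk_1|^2}{\sigma_1\sigma_1'}\right]+\frac{|q|^2}2\Big(\frac1{\sigma_1'}-\frac1{\sigma_2'}\Big). \tag{C.2}
$$

The numerator of the first term vanishes at $x=0$ and $x=1$, so by Eq. (3.6) this term integrates to $-2{\cal S}$. The square bracket integrates to ${\cal C}$. The last term is odd under the exchange and gives zero. Hence ${\cal K}^a_Q=\alpha_s^2n_f(2{\cal S}-{\cal C})/(8\pi^3N_c)$, which is Eq. (5.2).
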